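# Horoballs and the ends of embedded Bryant surfaces

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We give a short proof of the theorem of P. Collin, L. Hauswirth and H. Rosenberg [5] that a properly embedded annular end of mean curvature one in $\mathbb H^3$ is regular and has finite total curvature. The end need not be part of a complete embedded surface.

Surfaces of mean curvature one in $\mathbb H^3$ are called *Bryant surfaces*, after R. Bryant, who showed that their hyperbolic Gauss map $G$ is meromorphic [3]. An *annular end* is such a surface diffeomorphic to $S^1\times[0,\infty)$. Following M. Umehara and K. Yamada [17], we call it *regular* when it is conformally a punctured disk and $G$ has at worst a pole at the puncture.

The proof in [5] has three parts. Density of the end at infinity is ruled out by constructing stable surfaces and applying curvature estimates and a linking argument. A nondense end is shown to be regular. Finally, Alexandrov reflection and a comparison theorem for graphs over unbounded domains place the end on one side of a catenoid cousin, and Bryant's representation gives finite total curvature. L. Hauswirth, P. Roitman and H. Rosenberg extended the theorem to hyperbolic 3-manifolds [7]. We know of no later simplification.

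Our argument uses no stable surfaces, curvature estimates, moving planes or holomorphic representation. It rests on one fact: *the side of the surface which is not mean convex meets a horoball in a connected set*, provided the horoball stays away from the boundary. This follows from one application of the second derivative test. Since the surface is a saddle with respect to its tangent horospheres, connectedness limits the number of times $G$ can take a value. Regularity and finite total curvature follow from this count. Apart from textbook material, they require only Huber's theorem on conformal type. As in [5], the asymptotic description of the end is then supplied by R. Sa Earp and E. Toubiana [16].

Several of the ideas have earlier sources. From [5] we take the study of the trace of the end on its tangent horospheres, and the use of the dual metric of [18] to find the conformal type. Everything we need of these is proved here. Playing connectedness against a saddle point is familiar from the two-piece property of A. Ros [15]. Lemma 2 is the catenoid argument of D. Hoffman and W. Meeks [8]; see [14] for half-space theorems for Bryant surfaces.

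The connectedness statement is of Frankel type [6]. Such results in the whole of hyperbolic space are proved by J. Choe and A. Fraser [4] in the compact case and by H. Xue [19] in the noncompact case. We need a version inside a horoball, with no condition along the horosphere. We localize by a device that goes back to T. Ilmanen [10] and is used in [12], [13] and [19]: in effect, distance is measured in a complete conformal metric on a subdomain. The reflection used to differentiate a function of two points is that of B. Andrews [1] and S. Brendle [2].

Section 2 collects the local formulas, and Section 3 proves connectedness. In Section 4 we count the preimages of the Gauss map and obtain regularity (Theorem 1). In Section 5 we prove that the total curvature is finite (Theorem 2).

## 2. The tangent horosphere

We regard $\mathbb H^3$ as the sheet $\{\langle x,x\rangle=-1,\ x_0>0\}$ in Minkowski space of signature $(-,+,+,+)$. Let $o=(1,0,0,0)$ and let $r$ be the distance to $o$, so that $\cosh r=-\langle x,o\rangle$. For $\xi$ in the unit sphere $S^2$, the sphere at infinity, put
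$$h_\xi(x)=-\langle x,(1,\xi)\rangle .$$
Then $e^{-r}\le h_\xi\le e^{r}$, and the sets $\{h_\xi<t\}$ are the open horoballs centered at $\xi$. In a suitable half-space model $\{y_3>0\}$ with $\xi=\infty$ we have $h_\xi=1/y_3$.

Let $M$ be a Bryant surface, with position vector $x$ and unit normal $N$ in the direction of the mean curvature vector. Write the shape operator as $I+A$, where $A$ has eigenvalues $\pm\lambda$. The Gauss curvature is $K=-\lambda^2$. The vector $\varphi=x+N$ is null, so
$$\varphi=\sigma\,(1,G),\qquad \sigma>0,\quad G:M\to S^2 .$$
This defines the hyperbolic Gauss map $G$. The Gauss and Weingarten equations, and the Codazzi equation $\operatorname{div}A=0$, give
$$\nabla^2x(u,v)=\langle u,v\rangle\varphi+\langle Au,v\rangle N,\qquad \Delta x=2\varphi,\qquad d\varphi=-A,\qquad \Delta\varphi=-2\lambda^2N. \tag{1}$$
In particular
$$|dG|^2=\lambda^2\sigma^{-2}\,ds^2. \tag{2}$$
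Thus $G$ is conformal, and meromorphic for a suitable orientation. Its branch points are the umbilics. On a connected surface these are isolated, unless $\varphi$ is constant and $M$ lies in a horosphere.

**Lemma 1.** *For a fixed vector $a$, put $f=-\langle x,a\rangle$ and $\sigma_a=-\langle\varphi,a\rangle$. Then on $M$*
$$\Delta f=2\sigma_a,\qquad |\nabla f|^2=\langle a,a\rangle+2f\sigma_a-\sigma_a^2,$$
*and, where $\sigma_a>0$,*
$$\Delta\log\sigma_a=-\lambda^2\left(1+\frac{\langle a,a\rangle}{\sigma_a^2}\right).$$

*Proof.* The first formula is contained in (1). For the second, use $\langle a,N\rangle=f-\sigma_a$ in the decomposition $\langle a,a\rangle=|\nabla f|^2-f^2+\langle a,N\rangle^2$. By (1) we also have $\Delta\sigma_a=2\lambda^2(f-\sigma_a)$ and $|\nabla\sigma_a|^2=\lambda^2|\nabla f|^2$, and these give the third. ∎

For $a=o$ we have $\sigma_a=\sigma>0$, and for $a=(1,\xi)$ we have $\sigma_a=\sigma(1-G\cdot\xi)\ge0$. Hence $\cosh r$ is strictly subharmonic on $M$, and every $h_\xi$ is subharmonic.

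The *tangent horoball* at $q\in M$ is
$$B(q)=\{h_{G(q)}<1/\sigma(q)\}.$$
Its boundary is tangent to $M$ at $q$, and $N(q)$ points into it. Since $h_\xi\ge e^{-r}$,
$$r\ge\log\sigma(q)\quad\text{on }\overline{B(q)}. \tag{3}$$

By (1), the restriction of $h_{G(q)}$ to $M$ has a critical point at $q$ with Hessian $-A/\sigma$. If $q$ is not umbilic, this is a nondegenerate saddle. The horosphere $\partial B(q)$ then cuts a small neighborhood of $q$ in $M$ into four open sectors. Two opposite ones lie in $B(q)$, and we call them the *inner sectors* at $q$. The other two are the *outer sectors*.

## 3. Concave regions in a horoball

*Definition.* A *concave region* in an open horoball $B$ is a nonempty smooth 3-dimensional submanifold with boundary $V\subset B$, closed in $B$, whose boundary $\partial V$ is a Bryant surface with $N$ pointing out of $V$.

Nothing is assumed about the behavior of $V$ near $\partial B$ or at infinity.

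**Proposition 1.** *Any two concave regions in the same horoball intersect.*

*Proof.* Write $B=\{1+\langle x,n\rangle>0\}$ with $n$ null and future pointing, and suppose that $V_1,V_2\subset B$ are disjoint concave regions. For $\varepsilon>0$ put
$$a=n+\varepsilon o,\qquad \delta=-\langle a,a\rangle>0,\qquad \rho(x)=1+\langle x,a\rangle .$$
As $\rho=1+\langle x,n\rangle-\varepsilon\cosh r$, the set $\{\rho\ge0\}$ is a compact subset of $B$. Let $D(x,y)=-\langle x,y\rangle-1=\cosh\operatorname{dist}(x,y)-1$, and let
$$m=\inf\left\{\frac{D(x,y)}{\rho(x)\rho(y)}\ :\ x\in V_1,\ y\in V_2,\ \rho(x)>0,\ \rho(y)>0\right\}.$$
Testing with one fixed pair of points shows that $m$ stays bounded as $\varepsilon\to0$, while $\delta\to0$. Fix $\varepsilon$ so that
$$\delta m<2 .$$
The sets $V_i\cap\{\rho\ge0\}$ are compact and disjoint, so $D$ has a positive lower bound on their product. Therefore $m$ is positive and is attained at some pair $(p,q)$. The function
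$$Z(x,y)=D(x,y)-m\rho(x)\rho(y)$$
on $V_1\times V_2$ vanishes at $(p,q)$ and has a local minimum there.

First let only $x$ vary. With $\mu=m\rho(q)$ and $v=-q-\mu a$ we have $Z(x,q)=\langle x,v\rangle-1-\mu$. So $\langle p,v\rangle=1+\mu$, and the gradient of $Z(\cdot,q)$ in $\mathbb H^3$ at $p$ is $w=v+(1+\mu)p$. Since $\langle v,v\rangle=-1+2\mu(\rho(q)-1)-\delta\mu^2$,
$$|w|^2=\langle v,v\rangle+(1+\mu)^2=\mu^2+\mu\rho(q)(2-\delta m)>\mu^2 .$$
In particular $w\neq0$. Hence $p\in\partial V_1$, and $w$ is normal to $\partial V_1$ and points into $V_1$. That is, $w=-|w|N(p)$. By (1), the Laplacian along $\partial V_1$ satisfies
$$\Delta_xZ(p,q)=2\langle p+N(p),v\rangle=2(1+\mu-|w|)<2. \tag{4}$$
By symmetry, $q\in\partial V_2$ and $\Delta_yZ(p,q)<2$. We have also found the tangent planes:
$$T_p\partial V_1=\{p,\ q+m\rho(q)a\}^\perp,\qquad T_q\partial V_2=\{q,\ p+m\rho(p)a\}^\perp .$$

Now we move both points. Write $D=D(p,q)=m\rho(p)\rho(q)$, so that $\langle q-p,q\rangle=D$ and $\langle q-p,p\rangle=-D$. Let $u\in T_p\partial V_1$ be a unit vector, and put $c=\langle u,a\rangle/\rho(p)$. Then $\langle u,q\rangle=-cD$, and the reflection in the hyperplane $(q-p)^\perp$ sends $u$ to
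$$u'=u+c\,(q-p).$$
We find
$$\langle u',q\rangle=0,\qquad\langle u',p\rangle=-cD,\qquad\langle u',a\rangle=c\rho(q).$$
Thus $u'\in T_q\partial V_2$. The mixed derivative of $Z$ in the directions $u$ and $u'$ is
$$-\langle u,u'\rangle-m\langle u,a\rangle\langle u',a\rangle=-(1-c^2D)-c^2D=-1 .$$

Take an orthonormal basis $u_1,u_2$ of $T_p\partial V_1$. Its reflection $u_1',u_2'$ is an orthonormal basis of $T_q\partial V_2$. The Hessian of $Z$ on $\partial V_1\times\partial V_2$ is nonnegative at $(p,q)$. Adding its values on $(u_1,u_1')$ and $(u_2,u_2')$ gives
$$0\le\Delta_xZ+\Delta_yZ-4 .$$
This is impossible, since both Laplacians are less than $2$. ∎

**Lemma 2.** *Let $V$ be a concave region in $\{h_\xi<t\}$. If $\inf_Vh_\xi$ is positive, then it is attained.*

*Proof.* In the half-space model, $V$ is a closed subset of $\{y_3>1/t\}$ and $T=\sup_Vy_3$ is finite. Suppose $T$ is not attained, and let $\ell=(y_1^2+y_2^2)^{1/2}$. By compactness there is $T'\in(1/t,T)$ with $y_3\le T'$ on $V\cap\{\ell\le1\}$. For $0<\varepsilon<1$ consider
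$$F=y_3-\varepsilon\operatorname{arccosh}(\ell/\varepsilon)\qquad\text{on }V\cap\{\ell\ge1\}.$$
We have $F\le y_3$, and $F\to y_3$ pointwise as $\varepsilon\to0$. Fix $\varepsilon$ so that $F>T'$ somewhere. The set $\{F\ge T'\}$ is compact, so $F$ has a maximum point $p$, and $\ell(p)>1$.

The level surfaces of $F$ are pieces of Euclidean catenoids. So $p\in\partial V$, and $V$ touches one of these catenoids from below at $p$. Let $\nu$ be the outer Euclidean unit normal of $V$ at $p$, and $H_0$ the Euclidean mean curvature of $\partial V$ with respect to $\nu$. Comparison with the catenoid gives $H_0\le0$. Also $\nu_3<1$, since the catenoid is nowhere horizontal. The hyperbolic mean curvature of $\partial V$ at $p$ is then $y_3H_0+\nu_3<1$, a contradiction. ∎

## 4. The regularity of an annular end

Let $E$ be a properly embedded Bryant annular end. After removing a collar, we may assume that it is smooth up to its boundary. If $E$ lies in a horosphere, it is the exterior of a Jordan curve in a flat plane and $G$ is constant, so Theorems 1 and 2 below are obvious. We exclude this case from now on.

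Fix a regular value $R$ of $r|_E$ with $R>\max_{\partial E}r$, and put
$$Y=\{r\ge R\},\qquad S=\partial Y,\qquad E'=E\cap Y,\qquad C=E\cap S .$$
Then $C$ is a finite union of smooth closed curves. Since $\cosh r$ is strictly subharmonic, $E'$ has no compact component. As $E$ has one end, $E'$ is connected. It therefore divides the simply connected manifold $Y$ into two closed regions that meet along $E'$. Let $W$ be the one into which $N$ points, and $U$ the other.

If $B$ is an open horoball, each component of $U\cap B$ that misses $S$ is a concave region in $B$. By Proposition 1,
$$U\cap B\ \text{ has at most one component whenever }B\subset\{r>R\}. \tag{5}$$

Let $q\in E'\setminus C$ be nonumbilic. We call $q$ a *loop point* if its two inner sectors lie in the same component of $U\cap B(q)$, and a *junction point* otherwise.

**Lemma 3.** *Through a loop point $q$ there passes a Jordan curve $\alpha\subset E'$ with $\alpha\setminus\{q\}\subset B(q)$, which separates the two outer sectors at $q$. Together with $\partial E$, it bounds a compact annulus in $E$.*

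*Proof.* Choose points $p_1,p_2$ near $q$, one in each inner sector. By hypothesis they are joined by a path through the interior of $U\cap B(q)$. They are also joined by a short path through the interior of $W\cap B(q)$. Indeed, in the half-space model with $G(q)=\infty$, the surface is a graph near $q$ and $W$ lies above it, so we may go up, across and down. The two paths form a loop in $Y\cap B(q)$ that meets $E$ only at $p_1$ and $p_2$, and we may take the crossings to be transverse.

In the same model $Y\cap B(q)$ is an open half-space minus a round ball, so it is simply connected. The loop therefore crosses each component of $E'\cap B(q)$ an even number of times. Hence $p_1$ and $p_2$ lie in the same component.

Take a short arc in $E$ from $p_1$ through $q$ to $p_2$, whose two halves lie in the inner sectors. Join the two halves by a simple arc in $E'\cap B(q)$ that meets them only at its endpoints. This produces a Jordan curve $\alpha$ which passes at $q$ from one inner sector to the other. Since $E$ is planar, the two outer sectors lie in different components of $E\setminus\alpha$.

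Put $h=h_{G(q)}$, so that $h\le h(q)$ on $\alpha$. If $\alpha$ bounded a disk in $E$, that disk would contain an outer sector, where $h>h(q)$. This contradicts the maximum principle. So $\alpha$ is essential in $E$. ∎

*Remark 1.* It already follows that a properly embedded simply connected Bryant surface without boundary is a horosphere. For such a surface take $Y=\mathbb H^3$. By Proposition 1, a nonumbilic point would be a loop point, and the proof above would give a Jordan curve that bounds no disk.

**Lemma 4.** *Almost every $\xi\in S^2$ is a regular value of $G$ for which $h_\xi$ is injective on $G^{-1}(\xi)\cap E'$.*

*Proof.* The critical values of $G$ have measure zero. The pairs of distinct nonumbilic points of $E'$ with the same Gauss image are covered by countably many pairs $q_1(\xi)\ne q_2(\xi)$ of local inverses of $G$. For one such pair let
$$\psi(\xi)=h_\xi(q_2(\xi))-h_\xi(q_1(\xi))=\langle q_1-q_2,(1,\xi)\rangle .$$
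The vector $(1,\xi)$ is orthogonal to the tangent planes of $E$ at both points. So $d\psi(\eta)=\langle q_1-q_2,(0,\eta)\rangle$ for $\eta\perp\xi$. If $\psi$ and $d\psi$ both vanished at $\xi$, then $q_1-q_2$ would be a multiple of the null vector $(1,\xi)$. But the difference of two distinct points of $\mathbb H^3$ is spacelike. Thus $0$ is a regular value of $\psi$, and $\{\psi=0\}$ has measure zero. ∎

Let $n(\xi)$ be the number of critical points of $h_\xi|_C$. We average it over $\xi$, as one does for the total curvature of a knot [11]. The pairs $(z,\xi)\in C\times S^2$ for which $(1,\xi)$ is orthogonal to $T_zC$ form a circle bundle over $C$. This is a compact surface, and $n(\xi)$ is the number of preimages of $\xi$ under its projection to $S^2$. By the area formula,
$$\int_{S^2}n(\xi)\,d\xi<\infty. \tag{6}$$

**Proposition 2.** *For almost every $\xi$, the map $G$ takes the value $\xi$ at most $2n(\xi)+2$ times on $E'\setminus C$.*

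*Proof.* Take $\xi$ as in Lemma 4, with $n(\xi)$ finite, and write $h=h_\xi$. Let $P$ consist of the critical points of $h|_C$ and the unique local minimum point of $h|_S$. We show that $G^{-1}(\xi)$ contains at most $|P|\le n(\xi)+1$ points of each of the two kinds.

For each kind we define a monotone family of sets $X_t$, $t>0$, and call certain components of $X_t$ *large*, so that the following hold.

a) A component that is not large meets $P$.

b) A point $q\in G^{-1}(\xi)$ of the given kind lies in the closures of two distinct components of $X_{h(q)}$, which are not both large.

*Case 1. Junction points.* Let $X_t=U\cap\{h<t\}$, and call a component $V$ large if $\inf_Vh=0$. By (5), the set $U\cap\{h<\min(t,e^{-R})\}$ has at most one component. So $X_t$ has at most one large component, and b) follows from the definition of a junction point.

Suppose $V$ is not large. If $V$ missed $S$, it would be a concave region, and by Lemma 2 the function $h$ would attain its minimum on $V$ at a point $p$. Then $p\in E$, $G(p)=\xi$, and $h|_E$ has a local minimum at $p$. This is impossible, because $\xi$ is a regular value and so $p$ is a saddle. Hence $V$ meets $S$. The minimum of $h$ on $V\cap S$ is attained, either at a critical point of $h|_C$ or at a local minimum of $h|_S$. This proves a).

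*Case 2. Loop points.* Let $X_t=E'\cap\{h>t\}$, and call a component large if it is not relatively compact. If $V$ is not large, the maximum principle shows that $h$ attains its maximum over $V$ at a point of $V\cap C$. That point is critical for $h|_C$, which proves a).

The curve $\alpha$ of Lemma 3 misses $X_{h(q)}$. So the two outer sectors at $q$ lie in distinct components, one of which is contained in a compact annulus. This proves b).

The count is now the same in both cases. Think of $t$ as time, running in the direction in which $X_t$ grows. Order $P$ arbitrarily and adjoin a greatest element $\infty$. Label each large component by $\infty$, and each other component by the greatest element of $P$ that it contains. A component that contains an earlier large component is large, so labels can only increase with time.

The two components in b) have different labels. Let $z(q)\in P$ be the smaller one. At every later time, the component containing $z(q)$ contains $q$ and both of these components, so its label exceeds $z(q)$. Thus $z(q)$ is a label at time $h(q)$ and never afterwards. The times $h(q)$ are distinct by Lemma 4, so the map $q\mapsto z(q)$ is injective. ∎

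**Theorem 1.** *A properly embedded Bryant annular end $E$ is regular, and*
$$\int_E\lambda^2\sigma^{-2}\,dA<\infty. \tag{7}$$

*Proof.* By (2), the integral is the area of the Gauss image, counted with multiplicity. It is finite by Proposition 2, (6) and the compactness of $E\cap\{r\le R\}$.

Consider the metric $\sigma^2ds^2$, which is the dual metric of [18]. By Lemma 1 with $a=o$, its curvature form is
$$(K-\Delta\log\sigma)\,dA=-\lambda^2\sigma^{-2}\,dA,$$
and this is integrable by (7). With $f=\cosh r$, the same lemma gives
$$|\nabla f|^2=2f\sigma-1-\sigma^2\le\sigma^2(f^2-1),$$
that is, $|\nabla r|\le\sigma$. Since $E$ is proper, every divergent path has infinite length in the dual metric (compare [5], [20]).

Huber's theorem [9] states that a plane with a complete metric of integrable Gauss curvature is conformal to $\mathbb C$. Attach an abstract disk to $\partial E$ and extend the dual metric smoothly over it. We conclude that $E$ is conformally a punctured disk. If $G$ had an essential singularity at the puncture, then by Picard's theorem it would take almost every value infinitely often, contrary to (7). ∎

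## 5. Finite total curvature of an annular end

**Lemma 5.** *If $E$ is contained in a horoball, then it has finite total curvature.*

*Proof.* Suppose $h=h_\xi$ is bounded on $E$, and let $a=(1,\xi)$. By Theorem 1, the nonconstant map $G$ omits $\xi$ on some subend, and there $\sigma_a>0$. Choose this subend to be a conformal half-cylinder, with
$$ds^2=e^{2u}(d\theta^2+d\tau^2),\qquad(\theta,\tau)\in S^1\times[0,\infty).$$
Let $\Delta_0$ be the flat Laplacian, so that $\Delta_0u=-Ke^{2u}=\lambda^2e^{2u}$. Put $w=\log\sigma_a+2u$. Since $a$ is null, Lemma 1 gives
$$\Delta_0h=2e^{w},\qquad \Delta_0w=\lambda^2e^{2u}.$$

Denote averages over $\theta$ by a bar. Then $\bar w$ is convex, and $\bar h''\ge2e^{\bar w}$ by Jensen's inequality. If $\bar w'$ were positive somewhere, then $\bar h''$ would have a positive lower bound from that point on, and $h$ would be unbounded. So $\bar w'\le0$ everywhere. For every $L>0$,
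$$\int_{\{\tau\le L\}}|K|\,dA=2\pi\big(\bar w'(L)-\bar w'(0)\big)\le-2\pi\,\bar w'(0).\qquad ∎$$

**Theorem 2** (Collin, Hauswirth and Rosenberg). *A properly embedded Bryant annular end $E$ is regular and has finite total curvature. Consequently it is asymptotic to an end of a catenoid cousin or of a horosphere, and it is not dense at infinity.*

*Proof.* Regularity is Theorem 1. If $\sigma$ is bounded, then (7) gives at once
$$\int_E|K|\,dA=\int_E\lambda^2\,dA<\infty .$$

Otherwise, choose nonumbilic points $q_k$ with $e^R<\sigma(q_k)\to\infty$, such that $\xi_k=G(q_k)$ converges to some $\xi$. By (3) and (5), each $q_k$ is a loop point. Let $\alpha_k$ be the curve given by Lemma 3, and $E_k$ the compact annulus between $\partial E$ and $\alpha_k$. By (3), the curves $\alpha_k$ leave every compact set. So each point of $E$ lies in $E_k$ for all large $k$.

We have $h_{\xi_k}\le1/\sigma(q_k)<1$ on $\alpha_k$, and $h_{\xi_k}\le e^R$ on $\partial E$. By the maximum principle, $h_{\xi_k}\le e^R$ on $E_k$. In the limit $h_\xi\le e^R$ on all of $E$, and Lemma 5 shows that the total curvature is finite.

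The last assertion follows from the theorem of Sa Earp and Toubiana [16]: an embedded regular Bryant end of finite total curvature is asymptotic to an end of a catenoid cousin or of a horosphere. In particular, its asymptotic boundary is a single point. ∎

**Corollary 1.** *A properly embedded Bryant surface of finite topology has finite total curvature, and all its ends are regular.*

*Proof.* The surface is the union of a compact piece and finitely many annular ends, and Theorem 2 applies to each end. ∎

*Remark 2.* Theorems 11 and 12 of [5], which include the uniqueness of the catenoid cousins among properly embedded annuli, are deduced there from the statement of Theorem 2 and from earlier literature. Those deductions apply without change.
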